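\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A converse to the polynomial method for zero-sum free sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer polynomial that separates the empty subsequence of a sequence from its other zero-sum subsequences is shown to yield a long zero-sum free sequence, with no loss in the degree. It follows that every finite abelian group $G$ of rank $r\ge 2$ with an invariant factor $m$ that is not a prime power satisfies $\mathsf{D}(G)>\mathsf{D}^*(G)+\frac{1}{84}\log_2(r-1)-m$, whatever its other invariant factors are; the logarithmic order is best possible. The inverse problems associated to $\mathsf{D}$, $\eta$ and $\mathsf{s}$ are shown to be coNP-complete for certain $p$-groups of unbounded rank.
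\end{abstract}
\maketitle

\section{Introduction}

Let $G \simeq C_{n_1}\oplus\dots\oplus C_{n_r}$, with $1<n_1\mid\dots\mid n_r$, be a finite abelian group. Its Davenport constant $\mathsf{D}(G)$ is the least integer $\ell$ such that any $\ell$ elements of $G$, repetitions allowed, include a nonempty subsequence with sum $0$. Taking $n_i-1$ copies of a generator of each summand shows that $\mathsf{D}(G)$ is at least $\mathsf{D}^*(G)=1+\sum_{i=1}^r(n_i-1)$. Deciding when equality holds is a basic problem of zero-sum theory; see \cite[Section 3]{GaoGero} for its history.

Equality holds for $p$-groups and for groups of rank at most two \cite{Olson}, and it can fail in every rank from four on \cite{GeroSchneider}. The difference $\mathsf{D}(G)-\mathsf{D}^*(G)$ grows at least logarithmically with $r$ for $C_2^r\oplus C_{2k}$ with odd $k>1$ (Mazur \cite{Mazur}), and more generally for the groups $C_n^r\oplus C_{kn}$, with $n,k\ge2$, that are not $p$-groups (Liu \cite{Liu20}). Recently, Wang \cite{Wang} showed that it is unbounded in rank five. Gao, Geroldinger, Wang and Zeng \cite{GGWZ} then disproved the conjecture of van Emde Boas and Kruyswijk: if $n>1$ is not a prime power, then $\mathsf{D}(C_n^r)>\mathsf{D}^*(C_n^r)$ for all $r\ge 18n$. They also proved that equality does hold for $C_n^r$ when $n$ is large in terms of $r$.

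The results for growing rank just mentioned require many \emph{equal} invariant factors. They do not apply, for instance, to $C_6\oplus C_{6^2}\oplus\dots\oplus C_{6^r}$. We show that a single invariant factor $m$ that is not a prime power is enough. Namely,
\begin{equation}\label{eq_main}
\mathsf{D}(G)>\mathsf{D}^*(G)+\frac{\log_2(r-1)}{84}-m
\end{equation}
for $r \ge 2$, with no assumption on the other invariant factors (Theorem \ref{thm_dav} and Corollary \ref{cor_dav}). The logarithmic order cannot be improved, and the dependence on $m$ cannot be removed. For $C_n^r$ itself the bound of \cite{GGWZ} is much stronger than \eqref{eq_main}, and our method says nothing about groups of small rank.

Inequality \eqref{eq_main} comes from a general principle, which is our main result (Theorem \ref{thm_poly} and Corollary \ref{cor_poly}). Encode the subsequences of a sequence $S$ of length $N$ over a group $H$ by the points of $\{0,1\}^N$. If $S$ lifts to a long zero-sum free sequence over $H\oplus K$, where $K$ is a $p$-group, then the polynomial method produces a polynomial of low degree over $\mathbb{F}_p$ that is $1$ at the origin and vanishes at all other zero-sum subsequences of $S$. Pop, Rad and \c{T}urca\c{s} \cite{PRT} call such polynomials separators, and they obtain exact Davenport constants by ruling them out. We go in the opposite direction. If $S$ has a separator of degree at most $N-\ell$ with \emph{integer} coefficients, then it lifts to a zero-sum free sequence of length $\ell+\mathsf{D}^*(K)-1$ over $H\oplus K$, for \emph{every} group $K$ with sufficiently many invariant factors greater than $2$.

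The proof has two steps. First, we test conjunctions by means of auxiliary terms, at no cost in length. A device for the conjunction of two terms, based on the Chinese remainder theorem in $C_n$, occurs in \cite[Section 3]{GGWZ}; ours does not depend on the moduli. Second, we turn a signed covering by faces of a cube into a genuine one in a higher dimension. This follows an idea used for tiling problems by Gruslys, Leader and Tan \cite{GLTan} and by Gruslys, Leader and Tomon \cite{GLTomon}. The overall plan, to show that an algebraic obstruction is the only one and that it vanishes away from prime powers, is modeled on the work of \"Ozaydin \cite{Ozaydin} and of Mabillard and Wagner \cite{MabillardWagner} on the topological Tverberg problem.

The first step also bears on inverse problems. For $C_2\oplus C_2\oplus C_{2n}$, the extremal sequences were listed by Schmid \cite{Schmid11} for the Davenport constant, and by Girard and Schmid \cite{GirardSchmid} for the $\eta$-constant and the Erd\H{o}s--Ginzburg--Ziv constant. We prove that, unless $\mathrm{NP}=\mathrm{coNP}$, efficiently verifiable descriptions of this kind do not exist in unbounded rank, even for $p$-groups whose constants are known (Theorem \ref{thm_inverse} and Corollary \ref{cor_inverse}).

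\section{Preliminaries}

We use the standard language of sequences, as in \cite{GaoGero,GirardSchmid}. For integers $a,b$, the set of integers $z$ with $a\le z\le b$ is written $[a,b]$.

A \emph{sequence} $S=g_1\cdots g_N$ over a finite abelian group $G$ is an unordered list of elements of $G$, written multiplicatively. Its \emph{length} is $|S|=N$, and for $h\in G$ we set $h+S=(h+g_1)\cdots(h+g_N)$. Having fixed a numbering of the terms, we put
\[
Z(S)=\Bigl\{x\in\{0,1\}^N\setminus\{0\}\colon \sum_{i=1}^N x_ig_i=0\Bigr\}.
\]
The sequence is \emph{zero-sum free} if $Z(S)$ is empty. A nonempty sequence is \emph{short} if its length is at most $\exp(G)$. We need the following constants.
\begin{itemize}
\item $\mathsf{d}(G)=\mathsf{D}(G)-1$ is the largest length of a zero-sum free sequence over $G$.
\item $\eta(G)$ is the least length that forces a short zero-sum subsequence.
\item $\mathsf{s}(G)$ is the least length that forces a zero-sum subsequence of length $\exp(G)$.
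\end{itemize}
Appending $n-1$ copies of a generator of $C_n$ shows that
\begin{equation}\label{eq_pad}
\mathsf{d}(G\oplus C_n)\ge \mathsf{d}(G)+n-1.
\end{equation}

For $x\in\{0,1\}^N$ we write $|x|=x_1+\dots+x_N$. A \emph{face} of $\{0,1\}^N$ is a subset obtained by prescribing the values of some coordinates. Its \emph{dimension} is the number of coordinates that are not prescribed.

\medskip
Our sequences are described by the following objects, which do not refer to any group. A \emph{system} in the variables $y_1,\dots,y_M$ is a finite list of \emph{constraints} $(L_1,c_1),\dots,(L_r,c_r)$. Here $L_j$ is a linear form in $y_1,\dots,y_M$ with integer coefficients and no constant term, and $c_j\in\{1,2\}$.
\begin{itemize}
\item A \emph{solution} is a point $y\in\{0,1\}^M$ with $L_j(y)\notin[1,c_j]$ for all $j$. In particular, $0$ is a solution.
\item The \emph{size} of the system is $r$, and its \emph{gain} is $M-\sum_{j=1}^r c_j$.
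\item For $N\le M$, the system \emph{excludes} a set $Z\subset\{0,1\}^N\setminus\{0\}$ if $y=0$ is the only solution with $(y_1,\dots,y_N)\in Z\cup\{0\}$.
\end{itemize}

\begin{lemma}\label{lem_seq}
Let $S=g_1\cdots g_N$ be a sequence over a finite abelian group $H$. Consider a system of size $r$ and gain $\ell$ in $M\ge N$ variables, and let $n_1,\dots,n_r\ge3$ be integers. There is a sequence $U$ over $H\oplus C_{n_1}\oplus\dots\oplus C_{n_r}$ with the following properties.
\begin{enumerate}
\item $|U|=\ell+\sum_{j=1}^r(n_j-1)$, and the projection of $U$ to $H$ consists of $S$ and copies of $0$.
\item $U$ has a nonempty zero-sum subsequence if and only if there is a nonzero $y\in\{0,1\}^M$ such that $\sum_{i=1}^N y_ig_i=0$ and, for each $j$, the integer $L_j(y)$ is not congruent modulo $n_j$ to an element of $[1,c_j]$.
\end{enumerate}
In particular, if the system excludes $Z(S)$, then $U$ is zero-sum free.
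\end{lemma}

\begin{proof}
Let $e_j$ generate $C_{n_j}$, write $L_j=\sum_i a_{ji}y_i$, and set $g_i=0$ for $i>N$. Let
\[
U=\prod_{i=1}^M\Bigl(g_i+\sum_{j=1}^r a_{ji}e_j\Bigr)\prod_{j=1}^r e_j^{\,n_j-1-c_j}.
\]
Then (1) is clear. A subsequence of $U$ is given by a point $y\in\{0,1\}^M$ and multiplicities $t_j\in[0,n_j-1-c_j]$. Its sum is $0$ if and only if $\sum_i y_ig_i=0$ and $L_j(y)+t_j\equiv0\pmod{n_j}$ for all $j$. For given $y$, a suitable $t_j$ exists precisely when $L_j(y)$ is not congruent to an element of $[1,c_j]$. For $y=0$ all the $t_j$ must be $0$. This proves (2). A point $y$ as in (2) is a solution of the system, which gives the last assertion.
\end{proof}

\section{Free extensions and auxiliary results}

Given a system, a linear form $L$ in its variables, and $c\in\{1,2\}$, we may adjoin $c$ new variables $w_1,\dots,w_c$ together with the single constraint $(w_1+\dots+w_c+L,\,c)$. The result of finitely many such steps is called a \emph{free extension}. Free extensions have the following properties.
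\begin{itemize}
\item The gain is unchanged.
\item Every solution restricts to a solution of the original system.
\item If the original variables all vanish in a solution, then so do the new ones.
\end{itemize}
For the last point, note that at each step $L=0$, so that $w_1+\dots+w_c$ lies in $[0,c]$ but not in $[1,c]$.

A \emph{bit} of a system is a linear form (with integer coefficients and no constant term) that takes only the values $0$ and $1$ on solutions. Each variable is a bit, and a bit remains a bit when variables and constraints are added. A \emph{literal} is an expression $b$ or $1-b$, where $b$ is a bit.

\begin{lemma}\label{lem_two}
Let $a$ be a bit and $\beta$ a literal of a system. There is a free extension with two new constraints and new variables $u,w,w'$ such that, in every solution, $(w,w')\ne(0,0)$ if and only if $a=\beta=1$.
\end{lemma}

\begin{proof}
We first adjoin $u$ and define a linear form $e$.

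\medskip
\textbf{Case 1.} $\beta=b$ for a bit $b$. Adjoin the constraint $(u+a+b,\,1)$ and set $e=a+b-u$. If $a+b\in\{0,1\}$, the constraint forces $u=a+b$, so $e=0$. If $a=b=1$, then $e=2-u$.

\medskip
\textbf{Case 2.} $\beta=1-b$ for a bit $b$. Adjoin the constraint $(u+b-a,\,1)$ and set $e=u+a-b$. If $b-a\in\{0,1\}$, the constraint forces $u=b-a$, so $e=0$. If $a=1$ and $b=0$, then $e=u+1$.

\medskip
In both cases $e\in\{1,2\}$ if $a=\beta=1$, and $e=0$ otherwise. Now adjoin $w,w'$ with the constraint $(w+w'+e,\,2)$. For $e=0$ it forces $w=w'=0$, and for $e\in\{1,2\}$ it forbids $w=w'=0$.
\end{proof}

In the next lemma it is essential that there are no more output bits than inputs.

\begin{lemma}\label{lem_and}
Let $c\ge1$, and let $\beta_1,\dots,\beta_c$ be literals of a system, where $\beta_1$ is a bit. There is a free extension with $c(c-1)$ new constraints and with bits $v_1,\dots,v_c$ such that, in every solution,
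\[
(v_1,\dots,v_c)\ne0\quad\text{if and only if}\quad\beta_1=\dots=\beta_c=1.
\]
\end{lemma}

\begin{proof}
For $c=1$ take $v_1=\beta_1$. Suppose that $v_1,\dots,v_k$ have been constructed for $\beta_1,\dots,\beta_k$. Set $\gamma_1=\beta_{k+1}$. For $i=1,\dots,k$ in turn, apply Lemma \ref{lem_two} to the bit $v_i$ and the literal $\gamma_i$, call the last two new variables $w_i,w_i'$, and set $\gamma_{i+1}=\gamma_i-w_i'$. Since $w_i'=1$ implies $\gamma_i=1$, the expression $\gamma_{i+1}$ takes only the values $0$ and $1$ on solutions. It has the same constant term as $\gamma_i$, so it is again a literal. This uses $2k$ constraints.

We take as new bits
\[
w_1,\ \dots,\ w_k,\quad w_1'+\dots+w_k'.
\]
The last form is a bit, as it is nonnegative and equal to $\gamma_1-\gamma_{k+1}$.

If $\gamma_1=0$, then all the $\gamma_i$ are $0$. Thus the new bits all vanish if $\gamma_1=0$ or if $v_1=\dots=v_k=0$. Conversely, suppose that the new bits all vanish and that $\gamma_1=1$. Then $w_i=w_i'=0$ and $\gamma_i=1$ for each $i$, and Lemma \ref{lem_two} gives $v_i=0$ for each $i$. This completes the induction.
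\end{proof}

\begin{lemma}\label{lem_cover}
Let $1\le\ell<M$ and $t \ge 1$. Let $Q_1,\dots,Q_t$ be faces of $\{0,1\}^M$ of dimension at least $\ell$, none of which contains $0$. The set of points that lie in $Q_i$ for exactly one index $i$ is excluded by a system of gain $\ell$ and size at most $t(M-\ell)^2$.
\end{lemma}

\begin{proof}
Let $c=M-\ell$, and start from the variables $y_1,\dots,y_M$ with no constraints. Each $Q_i$ is defined by at most $c$ conditions of the form $y_k=1$ or $1-y_k=1$. At least one of them has the first form, since $0\notin Q_i$. Repeating a condition if necessary, we may assume that there are exactly $c$ of them. Applying Lemma \ref{lem_and} for each $i$, we get a free extension with bits $v_{i,1},\dots,v_{i,c}$ that are not all zero if and only if $(y_1,\dots,y_M)\in Q_i$. Its gain is $M$. Finally, add the $c$ constraints
\[
(v_{1,j}+\dots+v_{t,j},\ 1),\qquad j\in[1,c].
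\]
The gain is now $\ell$, and the size is $tc(c-1)+c\le tc^2$.

Suppose that in some solution $(y_1,\dots,y_M)$ lies in $Q_i$ for exactly one $i$. Then $v_{i,j}=1$ for some $j$, while $v_{i',j}=0$ for all $i'\ne i$. This violates the $j$-th of the last constraints. Moreover, a solution with $y_1=\dots=y_M=0$ is $0$, as all other variables come from a free extension.
\end{proof}

\section{Zero-sum free sequences associated to integer polynomials}

We now determine exactly which sets can be excluded with a given gain. Every polynomial agrees on $\{0,1\}^N$ with a unique multilinear polynomial, whose degree is no larger. For a multilinear polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients.

\begin{theorem}\label{thm_poly}
Let $1\le\ell\le N$ and $Z\subset\{0,1\}^N\setminus\{0\}$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a multilinear polynomial $P\in\mathbb{Z}[x_1,\dots,x_N]$ of degree at most $N-\ell$ that vanishes on $Z$ and satisfies $P(0)=1$.
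\item[(b)] There is a system of gain $\ell$ that excludes $Z$.
\end{enumerate}
Given $P$ as in \textup{(a)}, the system can be chosen of size at most $2^{N+1}N^5(\|P\|+1)^5$.
\end{theorem}

The implication from (b) to (a) is the usual polynomial argument, in the spirit of \cite{AlonFuredi}. The new part is the other implication. Before the proof, we state what it means for sequences.

\begin{corollary}\label{cor_poly}
Let $S$ be a sequence of length $N$ over a finite abelian group $H$, and let $\ell\in[1,N]$. Suppose that a multilinear polynomial $P$ with integer coefficients and degree at most $N-\ell$ vanishes on $Z(S)$ and satisfies $P(0)=1$. Let $r\ge2^{N+1}N^5(\|P\|+1)^5$ and let $n_1,\dots,n_r\ge3$ be arbitrary. Then there is a zero-sum free sequence of length $\ell+\sum_{j=1}^r(n_j-1)$ over $H\oplus C_{n_1}\oplus\dots\oplus C_{n_r}$ whose projection to $H$ consists of $S$ and copies of $0$.
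\end{corollary}

\begin{proof}
Apply Theorem \ref{thm_poly} to $Z(S)$, and then Lemma \ref{lem_seq}. For each summand $C_{n_j}$ that has not been used, append $n_j-1$ copies of a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_poly}]
Assume (b). Let the system have $M$ variables and constraints $(L_j,c_j)$. The polynomial
\[
F(y)=\prod_j\prod_{k=1}^{c_j}\Bigl(1-\frac{L_j(y)}{k}\Bigr)
\]
has degree at most $M-\ell$ and takes integer values on $\{0,1\}^M$. It vanishes at every point of this cube that is not a solution, and $F(0)=1$. Set
\[
P(x)=\sum_{u\in\{0,1\}^{M-N}}(-1)^{|u|}F(x,u).
\]
Up to sign, $P$ is obtained from $F$ by taking a finite difference in each of $M-N$ variables, so its degree is at most $N-\ell$. Since the system excludes $Z$, the polynomial $P$ vanishes on $Z$ and $P(0)=1$. Its values on $\{0,1\}^N$ are integers, so its multilinear form has integer coefficients by M\"obius inversion. This proves (a).

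\medskip
Now assume (a), and let $T=\|P\|$. Repeating monomials as necessary, write
\[
P=\sum_{i=1}^T\varepsilon_i m_i,\qquad \varepsilon_i\in\{1,-1\},
\]
where $\varepsilon_1=1$, $m_1=1$, and $m_2,\dots,m_T$ are nonconstant monomials of degree at most $N-\ell$.

We enlarge the cube by $T+1$ blocks of $\ell$ coordinates. Let $\Omega=(\{0,1\}^\ell)^{T+1}$, with points $u=(u_0,u_1,\dots,u_T)$, and let
\[
Z'=\bigl((Z\cup\{0\})\times\Omega\bigr)\setminus\{0\}.
\]
A system that excludes $Z'$ also excludes $Z$. In view of Lemma \ref{lem_cover}, we look for faces of $\{0,1\}^N\times\Omega$, of dimension at least $\ell$ and not containing $0$, that cover each point of $Z'$ exactly once. Nonzero points outside $Z'$ may be covered any number of times.

\medskip
\textbf{Step 1.} \emph{Patterns.} We only keep track of which blocks are nonzero. Let $\Pi$ be the set of pairs $(\alpha,I)$ with $\alpha\in\{0,1\}$ and $I\subset[1,T]$, identified with the cube $\{0,1\}^{T+1}$. Define $\pi\colon\Omega\to\Pi$ by $\pi(u)=(\alpha,I)$, where $\alpha=1$ if and only if $u_0\ne0$, and $I=\{i\in[1,T]\colon u_i\ne0\}$. For $i\in[1,T]$, set
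\[
p_i=\begin{cases}(0,\{i\})&\text{if }\varepsilon_i=1,\\ (1,\{i\})&\text{if }\varepsilon_i=-1.\end{cases}
\]
These patterns are pairwise distinct. For $z\in Z$ let $R_z=\{p_i\colon m_i(z)=1\}$, and let $R_0=\{p_1,(0,\emptyset)\}$.

\medskip
\textbf{Step 2.} \emph{For each $z\in Z\cup\{0\}$, the set $\Pi\setminus R_z$ is a disjoint union of at most $(T+1)^3$ faces of $\Pi$, each of dimension at least $1$ and with at most three coordinates prescribed to be $1$.}

For $I\subset[1,T]$, call the edge $\{(0,I),(1,I)\}$ the \emph{column} over $I$.

Suppose that $z\in Z$. As $P(z)=0$, the indices of the monomials that equal $1$ at $z$ can be split into disjoint pairs $(i,j)$ with $\varepsilon_i=1$ and $\varepsilon_j=-1$. For each pair take the two edges
\[
\bigl\{(1,\{i\}),\,(1,\{i,j\})\bigr\}\quad\text{and}\quad\bigl\{(0,\{j\}),\,(0,\{i,j\})\bigr\}.
\]
Together with the points $p_i$ and $p_j$, they partition the union of the columns over $\{i\}$, $\{j\}$ and $\{i,j\}$. Different pairs use different columns.

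For $z=0$ take instead the edge $\{(1,\emptyset),(1,\{1\})\}$. Together with $R_0$, it partitions the union of the columns over $\emptyset$ and $\{1\}$.

In either case, what remains of $\Pi$ is a union of columns, and it includes all columns over sets with at least three elements. Take each remaining column over a set with at most two elements as a face. For each three-element set $J\subset[1,T]$, take the face consisting of all $(\alpha,I)$ such that the three smallest elements of $I$ form $J$. This gives the required partition. The number of faces is at most the number of subsets of $[1,T]$ with at most three elements, and hence at most $(T+1)^3$.

\medskip
\textbf{Step 3.} \emph{The covering.} The set $\{0,1\}^\ell\setminus\{0\}$ is a disjoint union of $\ell$ faces, according to the position of the first $1$. We use this to split two kinds of sets into faces.

First, for $i\in[1,T]$, consider
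\[
A_i=\{x\in\{0,1\}^N\colon m_i(x)=1\}\times\pi^{-1}(p_i).
\]
This is a disjoint union of at most $\ell^2$ faces. They have dimension at least $\ell$, because $m_i$ has degree at most $N-\ell$. They do not contain $0$, because $u_i\ne0$ on $A_i$.

Second, for $z\in Z\cup\{0\}$ and each face $E$ in the partition of $\Pi\setminus R_z$ from Step 2, consider
\[
B_{z,E}=\{z\}\times\pi^{-1}(E).
\]
This is a disjoint union of at most $\ell^3$ faces. They have dimension at least $\ell$, because at least one block is unrestricted. They do not contain $0$, because $(0,\emptyset)\in R_0$.

Let $(z,u)\in Z'$. If $\pi(u)\in R_z$, then, since $(z,u)\ne0$, we have $\pi(u)=p_i$ for a unique $i$, and $m_i(z)=1$. Thus $(z,u)$ lies in $A_i$ and in none of the other sets. If $\pi(u)\notin R_z$, then $(z,u)$ lies in no $A_i$ and in exactly one $B_{z,E}$. So each point of $Z'$ is covered exactly once.

\medskip
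The number of faces used is at most
\[
T\ell^2+2^N(T+1)^3\ell^3\le2^{N+1}N^3(T+1)^3.
\]
The enlarged cube has dimension $M=N+(T+1)\ell$, so $M-\ell\le N(T+1)$. Lemma \ref{lem_cover} now gives (b), with the stated bound on the size.
\end{proof}

\section{The Davenport constant of groups of large rank}

By Olson's theorem \cite{Olson}, if $H$ is a $p$-group, then $\mathsf{d}(H\oplus C_p^r)-r(p-1)=\mathsf{d}(H)$ for every $r$. We show that, for any other group $H$, the corresponding difference tends to infinity with $r$, uniformly in the cyclic groups that are added. No divisibility relation among their orders is assumed.

\begin{theorem}\label{thm_dav}
Let $H$ be a finite abelian group whose order has at least two distinct prime divisors. Let $\ell\ge1$ and $r\ge2^{84\ell}$ be integers. For all integers $n_1,\dots,n_r\ge2$, one has
\[
\mathsf{d}(H\oplus C_{n_1}\oplus\dots\oplus C_{n_r})\ge\ell+\sum_{j=1}^r(n_j-1).
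\]
\end{theorem}

We first deduce inequality \eqref{eq_main} and discuss its sharpness.

\begin{corollary}\label{cor_dav}
Let $G$ be a finite abelian group of rank $r\ge2$ that is not a $p$-group, and let $m$ be its smallest invariant factor that is not a prime power. Then
\[
\mathsf{D}(G)-\mathsf{D}^*(G)>\frac{\log_2(r-1)}{84}-m.
\]
In particular, $\mathsf{D}(G)=\mathsf{D}^*(G)$ implies $r\le2^{84m}$.
\end{corollary}

\begin{proof}
Let $\ell=\lfloor\log_2(r-1)/84\rfloor$. It suffices to show that $\mathsf{D}(G)-\mathsf{D}^*(G)\ge\ell-(m-1)$. This is trivial for $\ell=0$. For $\ell\ge1$ it is Theorem \ref{thm_dav}, applied to $H=C_m$ and the other $r-1$ invariant factors.
\end{proof}

For $G\simeq C_2^{r-1}\oplus C_6$ with $r\ge32$, Liu \cite[Theorem 3.4]{Liu26} proved that $\mathsf{D}(G)-\mathsf{D}^*(G)<2\log_2(r/2)$. So the least value of $\mathsf{D}(G)-\mathsf{D}^*(G)$, over all groups of rank $r$ that have $6$ as an invariant factor, has exact order $\log r$. Some dependence on $m$ is necessary, since $\mathsf{D}(C_m^r)=\mathsf{D}^*(C_m^r)$ for fixed $r$ and all large $m$ \cite[Theorem 1.2]{GGWZ}.

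The hypothesis on $H$ enters through the following lemma.

\begin{lemma}\label{lem_bezout}
Let $p$ and $q$ be distinct primes, let $\ell\ge1$, and let $N=2\ell$. There is a multilinear polynomial $P\in\mathbb{Z}[x_1,\dots,x_N]$ of degree at most $\ell$, with $P(0)=1$ and $\|P\|\le2\cdot96^N$, that vanishes at every nonzero $x\in\{0,1\}^N$ for which $pq$ divides $|x|$.
\end{lemma}

\begin{proof}
Let $k=\lfloor N/p\rfloor$, so that $k\le\ell$, and set
\[
f_p(t)=p^{2k}\prod_{j=1}^k\Bigl(1-\frac{t}{pj}\Bigr)=\frac{p^k}{k!}\prod_{j=1}^k(pj-t).
\]
This polynomial vanishes at the multiples of $p$ in $[1,N]$. It takes integer values at integers. Indeed, the exponent of $p$ in $k!$ is at most $k$. For a prime $p'\ne p$ and $i\ge1$, at least $\lfloor k/(p')^{i}\rfloor$ of the factors $pj-t$ are divisible by $(p')^{i}$, so their product is divisible by the power of $p'$ in $k!$.

Since $p\le2^p$, we have $f_p(0)=p^{2k}\le4^N$. For $t\in[0,N]$ we have $t/p\le\ell$, and hence
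\[
|f_p(t)|\le4^N\prod_{j=1}^k\Bigl(1+\frac{\ell}{j}\Bigr)=4^N\binom{k+\ell}{k}\le8^N.
\]

Define $f_q$ in the same way. The integers $f_p(0)$ and $f_q(0)$ are coprime, so there are integers $a,b$ of absolute value at most $4^N$ with $af_p(0)+bf_q(0)=1$. The polynomial $f=af_p+bf_q$ is integer-valued, has degree at most $\ell$, and vanishes at the multiples of $pq$ in $[1,N]$. Moreover, $f(0)=1$ and $|f(t)|\le2\cdot32^N$ for $t\in[0,N]$.

Let $P$ be the multilinear form of $f(x_1+\dots+x_N)$. The coefficient of a monomial of degree $i$ in $P$ is $\sum_{j=0}^i(-1)^{i-j}\binom{i}{j}f(j)$. This is an integer of absolute value at most $2^{i+1}32^N$. Summing over all monomials gives $\|P\|\le2\cdot3^N\cdot32^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dav}]
Let $p<q$ be primes dividing $|H|$. By \eqref{eq_pad}, it suffices to prove the inequality after discarding some of the summands $C_{n_j}$.

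\medskip
\textbf{Case 1.} At least $2^{83\ell}$ of the $n_j$ are greater than $2$. We discard the others. Let $g\in H$ with $\ord(g)=pq$, let $N=2\ell$, and let $S=g^N$. The polynomial $P$ of Lemma \ref{lem_bezout} vanishes on $Z(S)$ and has degree at most $N-\ell$. Using $\|P\|+1\le2^{7N+1}$ and $N\le2^{N-1}$, we get
\[
2^{N+1}N^5(\|P\|+1)^5\le2^{41N+1}\le2^{83\ell}.
\]
The claim follows from Corollary \ref{cor_poly}.

\medskip
\textbf{Case 2.} Fewer than $2^{83\ell}$ of the $n_j$ are greater than $2$. Then at least $2^\ell$ of them are equal to $2$. This case is essentially known (see \cite{Mazur,Liu20}), and we include the short argument. Let $s=2^\ell-1$. Let $C\subset\mathbb{F}_2^s$ be the simplex code, whose words list the values of a linear form on the nonzero points of $\mathbb{F}_2^\ell$. It has dimension $\ell$, and each nonzero word has exactly $2^{\ell-1}$ nonzero entries. Let $e_1,\dots,e_s$ be the images of the unit vectors in $\mathbb{F}_2^s/C\simeq C_2^{s-\ell}$, and let $h\in H$ have order $q$.

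A nonempty zero-sum subsequence of $(h+e_1)\cdots(h+e_s)$ corresponds to a nonzero word of $C$, so its length is $2^{\ell-1}$. But $2^{\ell-1}h\ne0$, since $q$ is odd. Thus the sequence is zero-sum free, and $\mathsf{d}(H\oplus C_2^{s-\ell})\ge\ell+(s-\ell)$.
\end{proof}

\section{Inverse problems associated to $\mathsf{D}$, $\eta$ and $\mathsf{s}$ in unbounded rank}

We finally consider the sequences of length $r(n-1)$ over $C_n^r$. When $n$ is a prime power, the zero-sum free ones are the extremal sequences for the Davenport constant. For $n=2$ they are just the bases of $C_2^r$. The situation changes completely for $n\ge3$. In the statements below, a sequence is given by listing all its terms in coordinates, and the rank is part of the input.

\begin{theorem}\label{thm_inverse}
Fix an integer $n\ge3$. Deciding whether a sequence of length $r(n-1)$ over $C_n^r$ is zero-sum free is coNP-complete.
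\end{theorem}

To pass to the other two constants, we use a result of Schmid and Zhuang \cite{SchmidZhuang}: if $p$ is an odd prime and $G$ is a $p$-group of exponent $n$ with $\mathsf{D}(G)=2n-1$, then $\eta(G)=3n-2$ and $\mathsf{s}(G)=4n-3$.

\begin{corollary}\label{cor_inverse}
Fix an odd prime $p$. Let $G$ range over the groups $C_p^r\oplus C_n$, where $n\ge p$ is a power of $p$ and $r(p-1)=n-1$. The following problems are coNP-complete.
\begin{enumerate}
\item Deciding whether a sequence of length $\eta(G)-1$ over $G$ has no short zero-sum subsequence.
\item Deciding whether a sequence of length $\mathsf{s}(G)-1$ over $G$ has no zero-sum subsequence of length $\exp(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both problems are in coNP, a zero-sum subsequence being a certificate for a negative answer. Let $V$ be a sequence of length $r(p-1)$ over $C_p^r$. We may add new summands $C_p$, each with $p-1$ copies of a generator, without changing whether $V$ is zero-sum free. After increasing $r$ by a factor of at most $p+1$ in this way, we may assume that $n=r(p-1)+1$ is a power of $p$. Let $e$ generate $C_n$ and set
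\[
S=V\,e^{n-1}(e+V).
\]
Since $\mathsf{D}(G)=2n-1$, we have $|S|=\eta(G)-1$ and $|0^{n-1}S|=\mathsf{s}(G)-1$.

A short zero-sum subsequence of $S$ has either $0$ or $n$ terms from $e^{n-1}(e+V)$. In the first case it is a subsequence of $V$. In the second case it has no other terms, and its terms from $e+V$ give a nonempty zero-sum subsequence of $V$. Conversely, every nonempty subsequence of $V$ is short. Thus $S$ has no short zero-sum subsequence if and only if $V$ is zero-sum free. This is also equivalent to $0^{n-1}S$ having no zero-sum subsequence of length $n$. Now apply Theorem \ref{thm_inverse}.
\end{proof}

The theorems of \cite{GirardSchmid,Schmid11} say that a sequence is extremal if and only if, for some basis, translation and parameters, it has one of several explicit forms. Such a description for the groups above, with data of polynomial size that can be checked in polynomial time, would place these problems in NP. It would therefore imply $\mathrm{NP}=\mathrm{coNP}$.

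\begin{proof}[Proof of Theorem \ref{thm_inverse}]
The problem is clearly in coNP. We use that satisfiability of Boolean formulas in conjunctive normal form, with three literals in each clause, is NP-complete \cite{Cook}. Let $\Phi$ be such a formula in the variables $x_1,\dots,x_k$.

Start with one variable $z$ and no constraints, and build a free extension in three stages.
\begin{enumerate}
\item For $i\in[1,k]$, adjoin $x_i$ with the constraint $(x_i-z,\,1)$.
\item For each clause, apply Lemma \ref{lem_and} to $z$ and the negations of its three literals. Let $b_1,\dots,b_s$ be all the output bits so obtained. In a solution with $z=1$, they all vanish if and only if $x$ satisfies $\Phi$.
\item Set $a_0=z$. For $i=1,\dots,s$, apply Lemma \ref{lem_two} to $a_{i-1}$ and $1-b_i$, and let $a_i$ be the new variable $w$. In a solution, $a_i=1$ implies $a_{i-1}=1$ and $b_i=0$.
\end{enumerate}
Finally, add the constraint $(z-a_s,\,1)$. The resulting system has gain $0$; let $r$ be its size. Lemma \ref{lem_seq}, with $H$ trivial, $N=0$ and all $n_j=n$, gives a sequence $U$ of length $r(n-1)$ over $C_n^r$, which can be computed from $\Phi$ in polynomial time. We show that $U$ has a nonempty zero-sum subsequence if and only if $\Phi$ is satisfiable.

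\medskip
If $U$ has such a subsequence, then the system has a nonzero solution. In it $z=1$, since all other variables come from a free extension. The last constraint gives $a_s=1$. Hence all the $b_i$ vanish, and $x$ satisfies $\Phi$.

\medskip
Conversely, let $x$ satisfy $\Phi$, and set $z=1$. We must choose the other variables so that, for each constraint $(L,c)$, the value of $L$ avoids $[1,c]$ modulo $n$. In stage (1) the values are $0$ or $-1$, which is admissible as $n\ge3$. At each step of stage (2), the sum of the $c$ new variables can take $c+1\le n$ consecutive values, so one of them is admissible. This gives a solution of the first two stages, and therefore $b_1=\dots=b_s=0$. At each step of stage (3), choose $u=w=1$ and $w'=0$. The two forms from Case 2 of the proof of Lemma \ref{lem_two} and its last step then take the values $0$ and $3$, both of which are admissible. Finally $z-a_s=0$. By Lemma \ref{lem_seq}, the sequence $U$ has a nonempty zero-sum subsequence.
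\end{proof}

\end{document}
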